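\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Landau--Pekar equations]{A short proof of the non-linear adiabatic theorem for the one-dimensional Landau--Pekar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the adiabatic theorem of Frank and Gang for the one-dimensional Landau--Pekar equations, with all of its error bounds. The approximation of the wave function and of the field follows from conservation of energy and a linear Gronwall inequality. Dispersion is needed only for the decay of the transition rate, which we obtain from the estimates for time-independent potentials by a second linear Gronwall inequality.
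\end{abstract}

\maketitle

\section{Introduction and main result}

The Landau--Pekar equations describe an electron that moves in the polarization field it creates. In one dimension the unknowns are a complex wave function $\psi$ and a real field $\phi$, and the initial value problem is
\begin{equation}\label{eq:lp}
i\epsilon\,\partial_t\psi=(-\partial_x^2+\phi)\psi\,,\qquad
-\partial_t^2\phi=\phi+\tfrac12|\psi|^2\,,\qquad
(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\dot\phi_0)\,.
\end{equation}
Strong coupling corresponds to small $\epsilon>0$. The electron is then much faster than the field, and one expects it to stay near the ground state if it starts there.

We write $\jx=(1+x^2)^{1/2}$, indicate time by a subscript and time derivatives by dots, and take inner products to be linear in the second argument. As in \cite{FrGa}, the standard Cauchy theory is part of the setting (compare \cite[Lemma 2.1]{FrGa0}): for data in $H^1\times L^2\times L^2$, problem \eqref{eq:lp} has a global solution $\psi\in C(\R,H^1)\cap C^1(\R,H^{-1})$, $\phi\in C^2(\R,L^2)$, which conserves the mass $m:=\|\psi\|_2^2$ and the energy
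$$
\mathcal E(\psi,\phi,\dot\phi):=\|\partial_x\psi\|_2^2+\int_\R\phi|\psi|^2\,dx+\|\phi\|_2^2+\|\dot\phi\|_2^2\,.
$$
The initial data do not depend on $\epsilon$ and are of the following kind.

\begin{assumption}\label{ass}
The functions $\phi_0$ and $\dot\phi_0$ are real and belong to $L^2(\R)\cap\jx^{-2}L^1(\R)$. The operator $-\partial_x^2+\phi_0$ has exactly one negative eigenvalue $E_0$, with real eigenfunction $\psi_0$. It has no zero-energy resonance, that is, it annihilates no bounded function other than zero.
\end{assumption}

The limit $\epsilon\to0$ is described by the reference system
\begin{equation}\label{eq:ref}
\begin{gathered}
(-\partial_x^2+V)Q=EQ\,,\qquad -\partial_t^2V=V+\tfrac12Q^2\,,\qquad \|Q\|_2=\|\psi_0\|_2\,,\\
(Q,V,\partial_tV)|_{t=0}=(\psi_0,\phi_0,\dot\phi_0)\,,
\end{gathered}
\end{equation}
with $Q,V$ real and $E<0$. It has a unique solution on a maximal interval $[0,T_*)$; see Proposition \ref{reference}. Let $T^*$ be the supremum of those $T\leq T_*$ for which $-\partial_x^2+V_t$ has exactly one negative eigenvalue and no zero-energy resonance whenever $0\leq t<T$. We decompose
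\begin{equation}\label{eq:decomp}
u_t:=e^{i\epsilon^{-1}\int_0^tE_s\,ds}\,\psi_t=\alpha_tQ_t+R_t\,,\qquad
\alpha_t:=m^{-1}\langle Q_t,u_t\rangle\,,\qquad \langle Q_t,R_t\rangle=0\,.
\end{equation}
Throughout, constants implied by $\lesssim$ depend only on the initial data and on $T$.

The result we prove is due to Frank and Gang \cite[Theorem 1.2]{FrGa}.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $T<T^*$. Then, for all $t\in[0,T]$ and $\epsilon\in(0,1]$,
\begin{gather}
\left\|\psi_t-e^{-i\epsilon^{-1}\int_0^tE_s\,ds}Q_t\right\|_2\lesssim\epsilon\,,\qquad
\|\phi_t-V_t\|_2+\|\partial_t\phi_t-\partial_tV_t\|_2\lesssim\epsilon^2\,,\label{eq:main1}\\
\|R_t\|_2=\|\psi_0\|_2\sqrt{1-|\alpha_t|^2}\lesssim\epsilon\,,\qquad|\partial_t\alpha_t|\lesssim\epsilon\,,\label{eq:main2}
\end{gather}
and
\begin{equation}\label{eq:main3}
\left|\partial_t(|\alpha_t|^2)\right|\lesssim
\begin{cases}
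\epsilon&\text{if}\ t\leq\epsilon\,,\\
\epsilon\,(\epsilon/t)^{3/2}&\text{if}\ \epsilon\leq t\leq\epsilon^{1/3}\,,\\
\epsilon^2&\text{if}\ t\geq\epsilon^{1/3}\,.
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{FrGa}, which builds on \cite{GaGr} and is the only one we know of, derives all of these bounds from dispersion. It first establishes three dispersive estimates for time-dependent potentials and two forms of the linear adiabatic theorem. These lead to three coupled non-linear inequalities for norms of the remainder, which are closed by a continuity argument for small $\epsilon$.

We replace these steps by two observations. The first is that \emph{the systems \eqref{eq:lp} and \eqref{eq:ref} conserve the same energy}. Let
\begin{equation}\label{eq:w}
W:=\phi-V\,,\qquad w(t):=\big(\|W_t\|_2^2+\|\dot W_t\|_2^2\big)^{1/2}\,.
\end{equation}
Subtracting the two energies gives $\|R\|_{H^1}^2\lesssim w$, so the terms in the field equation that are quadratic in $R$ are bounded \emph{linearly} by $w$. The remaining term is, up to admissible errors, $\epsilon$ times a time derivative. Hence $w\lesssim\epsilon^2+\int_0^tw$, and \eqref{eq:main1} and \eqref{eq:main2} follow.

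After this, \eqref{eq:main3} is a question about a linear equation with a source of known size. We freeze its potential at the final time $t$. The second observation is that \emph{the error made by freezing grows more slowly than the propagator decays}. In terms of $\tau=(t-s)/\epsilon$, the error at time $s$ is $O(\tau)$, while the local decay is $O(\tau^{-3/2})$. The resulting integral inequality has a bounded kernel, so Gronwall's lemma applies again.

Since both inequalities are linear, $\epsilon$ need not be small. The argument also shows that \eqref{eq:main1} and \eqref{eq:main2} hold for every $T<T_*$, and that they require only that $\phi_0,\dot\phi_0\in L^2$ and that $\psi_0$ is a ground state with $E_0<0$. Besides the Cauchy theory and basic spectral theory, we quote only the dispersive estimates of Goldberg--Schlag \cite{GoSc} and Mizutani \cite{Mi} for one fixed potential. These are inputs in \cite{FrGa} as well.

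\smallskip

Several ingredients come from earlier work. From \cite{FrGa} we take the decomposition \eqref{eq:decomp}, the corrector $\chi$ defined below, and the use of an unweighted estimate for the source term that is not localized. Duhamel's formula with a frozen potential, a classical tool for slowly varying systems, is also used there, and the proof of Lemma \ref{uniform} is a time-independent version of an absorption argument in \cite[Section 2]{FrGa}. Producing a time derivative by means of the reduced resolvent goes back to Kato \cite{Ka}, and the conjugation in Lemma \ref{bounds} is that of Combes and Thomas \cite{CoTh}.

Closest in spirit to the first half of our proof is the work of Bachmann and Schraven \cite{BaSc} on the Gross--Pitaevskii equation in a prescribed time-dependent trap. They control the excited component by a Gronwall argument for a relative energy. They then control the phase by writing the real part of that component as a time derivative, much as we do for the field. Their problem has no field equation and no analogue of \eqref{eq:main3}. For the three-dimensional Landau--Pekar equations, Leopold, Rademacher, Schlein and Seiringer \cite{LeRaScSe} use only a spectral gap to compare $\psi_t$ with the ground state in the $\epsilon$-dependent field $\phi_t$. They do not consider a limit system or the rate \eqref{eq:main3}. For the same equations, conservation of energy is used in \cite{FeRaSe} to keep the gap open near the Pekar minimizer. A finite-dimensional analogue of the passage from \eqref{eq:lp} to \eqref{eq:ref} is treated by weak convergence in \cite{BoSc}.

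\section{The reference dynamics}

In this section we solve \eqref{eq:ref} and collect the properties of its solution that we need. Nothing here depends on $\epsilon$.

\begin{proposition}\label{reference}
Problem \eqref{eq:ref} has a unique maximal continuous solution $(Q,V,E)$ with values in $H^1\times L^2\times(-\infty,0)$. It is smooth on $[0,T_*)$ with values in $H^2\times L^2\times\R$, the function $Q_t$ is a ground state of $-\partial_x^2+V_t$, and $\mathcal E(Q,V,\dot V)$ is constant.
\end{proposition}

\begin{proof}
Multiplication by a real $v\in L^2$ is a compact map from $H^2$ to $L^2$ of norm at most $C\|v\|_2$. Hence $-\partial_x^2+v$ is self-adjoint on $H^2$ and its negative spectrum consists of isolated eigenvalues. In one dimension these are simple, so a continuous negative eigenvalue branch that starts as the lowest one remains the lowest.

On the open set of $v\in L^2$ for which there is negative spectrum, let $q(v)\in H^2$ be the ground state with the sign and the $L^2$ norm of $\psi_0$. (Recall that ground states have no zeros.) By perturbation theory, $q(v)$ and its eigenvalue are smooth functions of $v$. Thus \eqref{eq:ref} is equivalent to the ordinary differential equation $\ddot V=-V-\frac12q(V)^2$ in $L^2$, whose right side is smooth, and the Picard--Lindel\"of theorem applies.

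Finally, $\mathcal E(Q,V,\dot V)=mE+\|V\|_2^2+\|\dot V\|_2^2$. By the Feynman--Hellmann formula $m\dot E=\langle\dot V,Q^2\rangle$, its derivative is $\langle\dot V,Q^2+2V+2\ddot V\rangle=0$.
\end{proof}

We put
$$
H_t:=-\partial_x^2+V_t\,,\qquad L_t:=H_t-E_t\,,\qquad P_t:=1-m^{-1}|Q_t\rangle\langle Q_t|\,.
$$
Let $G_t$ be the inverse of $L_t$ on the range of $P_t$, extended by $G_tQ_t=0$, and let
$$
\chi_t:=G_t\dot Q_t\,.
$$
The function $\chi$ is real. Since $\|Q\|_2$ is constant, $\langle Q,\dot Q\rangle=0$ and therefore $L\chi=\dot Q$. By Proposition \ref{reference}, $Q$ and $\dot Q$ are bounded in $L^\infty$ on compact time intervals.

\begin{lemma}\label{bounds}
Let $T<T_*$. The following holds for $s,t\in[0,T]$.
\begin{enumerate}
\item[(a)] If $f\in H^1$ and $\langle Q_t,f\rangle=0$, then $\|f\|_{H^1}^2\lesssim\langle f,L_tf\rangle$.
\item[(b)] $G_t$ is smooth in $t$ as a bounded operator from $L^2$ to $H^2$ and, by duality, from $H^{-2}$ to $L^2$.
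\item[(c)] If $f$ is one of $Q_t,\dot Q_t,\chi_t,\dot\chi_t$, then $\|\jx f\|_1\lesssim\|\jx^2f\|_2\lesssim1$.
\item[(d)] If $\phi_0,\dot\phi_0\in\jx^{-2}L^1$, then $V_t\in\jx^{-2}L^1$ and $\|\jx^2(V_t-V_s)\|_1\lesssim|t-s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity and compactness there is a $g>0$ such that $\spec L_t\subset\{0\}\cup[2g,\infty)$ for all $t\in[0,T]$. Thus $L_t\geq2gP_t$. Since $\|V_t\|_2\lesssim1$, we also have $L_t\geq-\frac12\partial_x^2-C$. These two inequalities give (a).

By the spectral theorem,
$$
1-P_t=\frac1{2\pi i}\oint_{|z|=g}(z-L_t)^{-1}\,dz\,,\qquad
G_t=\frac1{2\pi i}\oint_{|z|=g}(L_t-z)^{-1}\,\frac{dz}z\,.
$$
For $\kappa\in\R$, the operator $e^{i\kappa x}L_te^{-i\kappa x}=L_t+2i\kappa\partial_x+\kappa^2$ has the same spectrum as $L_t$ and is smooth in $(t,\kappa)$ as a map from $H^2$ to $L^2$. Hence $e^{i\kappa x}(1-P_t)e^{-i\kappa x}$ and $e^{i\kappa x}G_te^{-i\kappa x}$ are smooth in $(t,\kappa)$ as maps from $L^2$ to $H^2$. Taking $\kappa=0$ we obtain (b).

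Call a family $f_t$ \emph{localized} if $e^{i\kappa x}f_t$ is smooth in $(t,\kappa)$ with values in $L^2$. This property is preserved by $\partial_t$ and, as we just saw, by $1-P_t$ and $G_t$. The function $h=e^{-x^2}$ is localized, and $\langle Q_t,h\rangle\neq0$ because $Q_t$ has a sign. So $Q_t=m\langle Q_t,h\rangle^{-1}(1-P_t)h$ is localized, and with it $\dot Q_t$, $\chi_t$ and $\dot\chi_t$. Differentiating twice at $\kappa=0$ shows that $x^2f_t$ is continuous in $L^2$ for each localized family. This gives the second inequality in (c). The first is the Schwarz inequality.

Part (d) follows from
$$
V_t=\phi_0\cos t+\dot\phi_0\sin t-\tfrac12\int_0^t\sin(t-s)\,Q_s^2\,ds
$$
and $\|\jx^2Q_s^2\|_1=\|\jx Q_s\|_2^2\lesssim1$.
\end{proof}

\section{Reminder on dispersive estimates}

This section is needed only for \eqref{eq:main3}. The first bound in the following theorem is \cite[Theorem 1]{GoSc}. The second is due to Mizutani \cite{Mi}; see also \cite[Theorem 1.2]{EgKoMaTe}.

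\begin{theorem}\label{static}
Let $v\in\jx^{-2}L^1(\R)$ be real and suppose that $H=-\partial_x^2+v$ has no zero-energy resonance. Let $P$ be the projection onto the orthogonal complement of the eigenfunctions with negative eigenvalue. Then there is a constant $C_v$ such that, for all $f\in L^2$,
\begin{align*}
\|e^{-i\tau H}Pf\|_\infty&\leq C_v\,\tau^{-1/2}\|f\|_1&&\text{if}\ \tau>0\,,\\
\|\jx^{-1}e^{-i\tau H}Pf\|_\infty&\leq C_v\,\tau^{-3/2}\|\jx f\|_1&&\text{if}\ \tau\geq1\,.
\end{align*}
\end{theorem}

We have to check that the constants are uniform along the curve $V_t$. For $j=0,1$ let
$$
k_j(\tau):=\tau^{-1/2}(1+\tau)^{-j}\,.
$$
These functions satisfy
\begin{equation}\label{eq:k}
\tau k_1(\tau)\leq1\,,\qquad\int_0^\infty k_1(\tau)\,d\tau=\pi\,,\qquad\int_0^\tau k_1(\tau-\sigma)k_j(\sigma)\,d\sigma\lesssim k_j(\tau)\,.
\end{equation}
Indeed, the part $\sigma\geq\tau/2$ of the last integral is at most $\pi k_j(\tau/2)$. The part $\sigma\leq\tau/2$ is no larger, as one sees by substituting $\tau-\sigma$ for $\sigma$ and using that $k_1/k_j$ is non-increasing.

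\begin{lemma}\label{uniform}
Let $T<T^*$ and $j\in\{0,1\}$. Then, for all $t\in[0,T]$, $\tau>0$ and $f\in L^2$,
$$
\|\jx^{-1}e^{-i\tau H_t}P_tf\|_\infty\lesssim k_j(\tau)\,\|\jx^jf\|_1\,.
$$
\end{lemma}

\begin{proof}
Let $K_t$ be the best constant at time $t$. It is finite by Theorem \ref{static}, and by compactness it is enough to bound it near each $a\in[0,T]$. By density we may assume $f\in C_c^\infty$ and $\|\jx^jf\|_1=1$, so that $\|\jx^jP_tf\|_1\lesssim1$. The function $\eta_\tau:=e^{-i\tau H_t}P_tf$ is orthogonal to $Q_t$, so Duhamel's formula for $P_a\eta_\tau$ gives
$$
\eta_\tau=e^{-i\tau H_a}P_aP_tf-i\int_0^\tau e^{-i(\tau-\sigma)H_a}P_a(V_t-V_a)\eta_\sigma\,d\sigma+m^{-1}\langle Q_a-Q_t,\eta_\tau\rangle Q_a\,.
$$
By Lemma \ref{bounds} (c) and (d),
$$
\|\jx(V_t-V_a)\eta_\sigma\|_1+|\langle Q_a-Q_t,\eta_\sigma\rangle|\lesssim|t-a|\,K_t\,k_j(\sigma)\,.
$$
Theorem \ref{static} for $H_a$ and \eqref{eq:k} now yield $K_t\leq C_a(1+|t-a|K_t)$ with $C_a$ independent of $t$. Hence $K_t\leq2C_a$ if $|t-a|\leq1/(2C_a)$.
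\end{proof}

\section{Decomposition of the solution}

We now write \eqref{eq:lp} in terms of the functions $\alpha$, $R$ and $W$ from \eqref{eq:decomp} and \eqref{eq:w}. Initially $\alpha_0=1$ and $R_0=W_0=\dot W_0=0$. Conservation of mass means that
\begin{equation}\label{eq:mass}
\|R\|_2^2=m(1-|\alpha|^2)\,,
\end{equation}
and in particular $|\alpha|\leq1$ and $\|R\|_2\leq\sqrt m$.

\begin{lemma}[Equations for $R$, $\alpha$ and $W$]
On $[0,T_*)$ we have, with the first identity holding in $H^{-1}$,
\begin{align}
i\epsilon\dot R&=LR+Wu-i\epsilon\dot\alpha Q-i\epsilon\alpha\dot Q\,,\label{eq:R}\\
m\dot\alpha&=\langle\dot Q,R\rangle-i\epsilon^{-1}\langle Q,Wu\rangle\,,\label{eq:alpha}\\
\ddot W+W&=-Q\re(\overline\alpha R)-\tfrac12|R|^2+\tfrac1{2m}\|R\|_2^2\,Q^2\,.\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:lp} says that $i\epsilon\dot u=(L+W)u$, which is \eqref{eq:R} because $LQ=0$. Differentiating $m\alpha=\langle Q,u\rangle$ and using $LQ=0$ and $\langle\dot Q,Q\rangle=0$, we get \eqref{eq:alpha}. The difference of the two field equations is $\ddot W+W=-\frac12(|u|^2-Q^2)$. This becomes \eqref{eq:W} after expanding $|\alpha Q+R|^2$ and inserting \eqref{eq:mass}.
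\end{proof}

For $T<T_*$ it follows from \eqref{eq:alpha} that, on $[0,T]$,
\begin{equation}\label{eq:alphadot}
|\dot\alpha|\lesssim\|R\|_2+\epsilon^{-1}w\,.
\end{equation}

\section{Bounds on $W$ and $R$}

\subsection{The two main estimates}

Theorem \ref{main} will be deduced from the following two propositions, which we prove in turn.

\begin{proposition}\label{energy}
Let $T<T_*$. Then, for all $t\in[0,T]$ and $\epsilon\in(0,1]$,
$$
w(t)\lesssim\epsilon^2\qquad\text{and}\qquad\|R_t\|_{H^1}+|\dot\alpha_t|+|\alpha_t-1|\lesssim\epsilon\,.
$$
\end{proposition}

\begin{proposition}\label{decay}
Let $T<T^*$ and $r:=R-i\epsilon\chi$. Then, for all $t\in(0,T]$ and $\epsilon\in(0,1]$,
$$
\|\jx^{-1}r_t\|_\infty\lesssim\epsilon\,k_1(t/\epsilon)+\epsilon^2\,.
$$
\end{proposition}

\subsection{Bound on $R$ in terms of $W$}

\begin{lemma}\label{key}
Let $T<T_*$. Then $\|R_t\|_{H^1}^2\lesssim w(t)$ for all $t\in[0,T]$ and $\epsilon\in(0,1]$.
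\end{lemma}

\begin{proof}
Completing the square in $\phi$ and using $\|\psi\|_\infty^2\leq\|\psi\|_2\|\partial_x\psi\|_2$, we find
$$
\mathcal E(\psi,\phi,\dot\phi)\geq\|\partial_x\psi\|_2^2-\tfrac14\|\psi\|_4^4\geq\|\partial_x\psi\|_2^2-\tfrac14m^{3/2}\|\partial_x\psi\|_2\,.
$$
The left side depends neither on $t$ nor on $\epsilon$, and so
\begin{equation}\label{eq:apriori}
\|u\|_\infty\lesssim\|u\|_{H^1}\lesssim1\,.
\end{equation}
The solutions of \eqref{eq:lp} and \eqref{eq:ref} have the same initial data and both conserve $\mathcal E$. Therefore
$$
0=\mathcal E(\psi,\phi,\dot\phi)-\mathcal E(Q,V,\dot V)
=\langle u,Lu\rangle+\langle W,|u|^2+2V\rangle+2\langle\dot W,\dot V\rangle+w^2\,.
$$
We drop $w^2\geq0$ and use \eqref{eq:apriori} to obtain $\langle R,LR\rangle=\langle u,Lu\rangle\lesssim w$. The claim follows from Lemma \ref{bounds} (a).
\end{proof}

\subsection{Bound on $W$}

\begin{proof}[Proof of Proposition \ref{energy}]
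In this proof $O(\cdot)$ refers to the norm of $L^2$. By Lemma \ref{key} and the embedding $H^1\subset L^4$, equation \eqref{eq:W} reads
$$
\ddot W=-Q\re(\overline\alpha R)+O(w)\,.
$$
To write the first term as a time derivative, we apply $-i\overline\alpha G$ to \eqref{eq:R} and get
$$
\epsilon\,\overline\alpha G\dot R=-i\overline\alpha R-i\overline\alpha G(Wu)-\epsilon|\alpha|^2\chi\,.
$$
The last term is real, and $G(Wu)=O(w)$ by \eqref{eq:apriori}. Taking imaginary parts, we conclude that
$$
\ddot W=\epsilon\,Q\im(\overline\alpha G\dot R)+O(w)\,.
$$
Now let $\xi:=Q\im(\overline\alpha GR)$, which belongs to $C^1([0,T],L^2)$ by Lemma \ref{bounds} (b). By \eqref{eq:alphadot}, the bound $\|R\|_2\leq\sqrt m$ and Lemma \ref{key}, the terms of $\epsilon\dot\xi$ in which the derivative falls on $Q$, $G$ or $\overline\alpha$ have norm at most a constant times
$$
\epsilon\,(1+|\dot\alpha|)\|R\|_2\lesssim\epsilon\|R\|_2+w\lesssim\epsilon^2+w\,.
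$$
Consequently,
$$
\partial_t(\dot W-\epsilon\xi)=O(\epsilon^2+w)\,,\qquad\partial_tW=O(w)\,.
$$
Since $W$, $\dot W$ and $\xi$ vanish at $t=0$, integration gives
$$
w(t)\leq\epsilon\|\xi_t\|_2+C\int_0^t\big(\epsilon^2+w(s)\big)\,ds\,.
$$
By Lemma \ref{key} once more, $\|\xi\|_2\lesssim\|R\|_2\lesssim\sqrt w$, and so $\epsilon\|\xi\|_2\leq\frac12w+C\epsilon^2$. Thus
$$
w(t)\lesssim\epsilon^2+\int_0^tw(s)\,ds\,,
$$
and Gronwall's lemma yields $w\lesssim\epsilon^2$. Lemma \ref{key} then gives $\|R\|_{H^1}\lesssim\epsilon$, and \eqref{eq:alphadot} gives $|\dot\alpha|\lesssim\epsilon$. Integrating the latter bound we obtain $|\alpha-1|\lesssim\epsilon$.
\end{proof}

\subsection{Bound on $\|\jx^{-1}r\|_\infty$}

\begin{proof}[Proof of Proposition \ref{decay}]
We have $P_tr_t=r_t$ and $r_0=-i\epsilon\chi_0$. Since $L\chi=\dot Q$, equation \eqref{eq:R} becomes
$$
i\epsilon\dot r=Lr+F+WR\,,\qquad
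F:=\alpha WQ-i\epsilon\dot\alpha Q+i\epsilon(1-\alpha)\dot Q+\epsilon^2\dot\chi\,.
$$
Fix $t\in(0,T]$ and, for $0\leq s\leq t$, put
$$
S_s:=e^{i\epsilon^{-1}\int_s^tE_\sigma\,d\sigma}\,e^{-i(t-s)H_t/\epsilon}P_t\,.
$$
Integrating the derivative of $s\mapsto S_sr_s$ over $[0,t]$, we find
\begin{equation}\label{eq:duhamel}
r_t=-i\epsilon S_0\chi_0+\frac1{i\epsilon}\int_0^tS_s\big((V_s-V_t)r_s+F_s+W_sR_s\big)\,ds\,.
\end{equation}
The function $y(s):=\|\jx^{-1}r_s\|_\infty$ is continuous on $[0,T]$, because $r\in C([0,T],H^1)$. The three source terms in \eqref{eq:duhamel} belong to $L^2$. By Lemma \ref{bounds} (c) and (d), Proposition \ref{energy} and the Schwarz inequality, they satisfy
$$
\|\jx(V_s-V_t)r_s\|_1\lesssim(t-s)\,y(s)\,,\qquad\|\jx F_s\|_1\lesssim\epsilon^2\,,\qquad\|W_sR_s\|_1\lesssim\epsilon^3\,.
$$
We apply Lemma \ref{uniform} with $j=0$ to $WR$ and with $j=1$ to all other terms. Writing $\tau=(t-s)/\epsilon$, we obtain
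$$
y(t)\lesssim\epsilon\,k_1(t/\epsilon)+\int_0^t\Big(\tau k_1(\tau)\,y(s)+\epsilon\,k_1(\tau)+\epsilon^2k_0(\tau)\Big)\,ds\,.
$$
In view of \eqref{eq:k} and $\int_0^tk_0(\tau)\,ds=2\sqrt{\epsilon t}$, this implies
\begin{equation}\label{eq:y}
y(t)\lesssim\epsilon\,k_1(t/\epsilon)+\epsilon^2+\int_0^ty(s)\,ds\,.
\end{equation}
The integral over $[0,T]$ of the first two terms on the right is at most $(\pi+T)\epsilon^2$. Gronwall's lemma, applied to $t\mapsto\int_0^ty(s)\,ds$, therefore shows that this function is $\lesssim\epsilon^2$. Inserting this into \eqref{eq:y} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $u-Q=(\alpha-1)Q+R$, the assertions \eqref{eq:main1} and \eqref{eq:main2} follow from Proposition \ref{energy} and \eqref{eq:mass}. The same proposition shows that $\partial_t(|\alpha|^2)=2\re(\overline\alpha\dot\alpha)$ is $O(\epsilon)$, which is \eqref{eq:main3} for $t\leq\epsilon$, and that
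$$
\partial_t(|\alpha|^2)=2\re\dot\alpha+O(\epsilon^2)\,.
$$
The numbers $\langle\dot Q,\chi\rangle$ and $\langle Q,WQ\rangle$ are real, so the real part of \eqref{eq:alpha} is
$$
m\re\dot\alpha=\re\langle\dot Q,r\rangle+\epsilon^{-1}\im\langle Q,W(u-Q)\rangle\,.
$$
The second term on the right is $O(\epsilon^2)$ by \eqref{eq:main1}, and the first is bounded by $\|\jx\dot Q\|_1\|\jx^{-1}r\|_\infty$. Hence, by Proposition \ref{decay},
$$
\left|\partial_t(|\alpha_t|^2)\right|\lesssim\epsilon\,(\epsilon/t)^{3/2}+\epsilon^2\,.
$$
The first term dominates for $t\leq\epsilon^{1/3}$ and the second for $t\geq\epsilon^{1/3}$. This gives the other two cases of \eqref{eq:main3}.
\qed

\end{document}
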